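# A short proof of the fundamental and rigidity theorems for pseudohermitian submanifolds of the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Chiu's Theorems A–E on pseudohermitian submanifolds of the Heisenberg group. The three congruence theorems all follow from one observation: a CR map into the unitary group is constant. They need no Maurer–Cartan form, curvature tensor or Codazzi equation.

## 1. Setting and statement

All objects are smooth. Put $\langle u,v\rangle=\sum u_\alpha\bar v_\alpha$ on $\mathbb C^n$. The Heisenberg group is $H_n=\mathbb C^n\times\mathbb R$, with contact form $\Theta=dt+\operatorname{Im}\langle dz,z\rangle$. The bundle $T^{1,0}H_n$ has the left-invariant frame $\partial_{z_\alpha}+\frac i2\bar z_\alpha\partial_t$. The *rigid motions* are the maps
$$\Phi(z,t)=\big(Uz+c,\ t+t_0-\operatorname{Im}\langle Uz,c\rangle\big),\qquad U\in U(n),\ c\in\mathbb C^n,\ t_0\in\mathbb R .$$

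Let $M$ be a connected strictly pseudoconvex CR manifold of dimension $2m+1\ge3$, with contact form $\theta$, Reeb field $T$ and Levi metric $\langle Z,W\rangle=-i\,d\theta(Z,\bar W)$. Throughout, $V,W,Z$ are local $(1,0)$ fields, $Z_1,\dots,Z_m$ is a local orthonormal frame of $T^{1,0}M$, and $X$ is any complex vector field. Vector fields act componentwise on vector- and matrix-valued functions. Such a function $u$ is *CR* if $\bar Zu=0$ for all $Z$.

A *pseudohermitian immersion* is a CR immersion $F=(f,t):M\to H_n$ with $F^*\Theta=\theta$. Explicitly,
$$\bar Zf=0,\qquad \theta=dt+\operatorname{Im}\langle df,f\rangle. \tag{1}$$
Hence $d\theta=i\sum df_\alpha\wedge d\bar f_\alpha$. Evaluating on $(X,\bar W)$ gives
$$\langle Xf,Wf\rangle=-i\,d\theta(X,\bar W). \tag{2}$$
Thus the vectors $e_j=Z_jf$ are orthonormal, and $Tf$ is orthogonal to them. The *normal bundle* $N\subset M\times\mathbb C^n$ is the orthogonal complement of the $e_j$, and $\perp$ denotes projection onto it. The *fundamental vector field*, *second fundamental form* and *normal connection* are
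$$\nu=Tf,\qquad \mathrm{II}(Z,W)=(ZWf)^\perp,\qquad \nabla^\perp_Xs=(Xs)^\perp .$$
The tensor $\mathrm{II}$ is symmetric because $[Z,W]$ has type $(1,0)$. We call $F$ *vertical* if $\nu\equiv0$, and *completely non-vertical* if $\nu$ has no zero.

These are the invariants of [3, §3]. Indeed, the left-invariant frame is orthonormal and parallel, so $dz$ identifies $T^{1,0}H_n$ with $\mathbb C^n$ and turns its Tanaka–Webster connection into ordinary differentiation. It sends Chiu's field $F_*T-\partial_t$ to $Tf$.

Let $F'=(f',t'):M\to H_n$ be a second pseudohermitian immersion, and mark its invariants with primes. We call $F,F'$ *congruent* if $F'=\Phi\circ F$ for a rigid motion $\Phi$. Two submanifolds with the same induced pseudohermitian structure are the images of such a pair $F,F'$.

**Theorem** (Chiu [3, Theorems A–E]).

**A.** $F$ and $F'$ are congruent if and only if some unitary bundle isomorphism $\Psi:N\to N'$ carries $\nu,\mathrm{II},\nabla^\perp$ to $\nu',\mathrm{II}',\nabla'^\perp$.

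**B.** If $M$ is simply connected, then abstract data $(N,\nabla^\perp,\mathrm{II},\nu)$ satisfying the integrability conditions (10) below are induced by a pseudohermitian immersion of $M$ into $H_n$, where $n=m+\operatorname{rank}N$.

**C.** Let $n=m+1$ and let $F$ be vertical.

- (i) If $\mathrm{II}$ has no zero, then $F$ and $F'$ are congruent.
- (ii) If $\mathrm{II}\equiv0$, then after a rigid motion $F(M)$ is open in $H_m=\{z_n=0\}$.

**D.** Let $n=m+1$ and let $F$ be completely non-vertical.

- (i) $F$ and $F'$ are congruent.
- (ii) $\mathrm{II}\equiv0$ if and only if the Webster torsion vanishes. In that case, after a rigid motion, $F(M)$ is open in a sphere $\{|z|=r,\ t=0\}$.

**E.** If $F$ is vertical, then the Webster torsion vanishes, the tangential connection is the Tanaka–Webster connection, and the Webster–Ricci tensor is non-positive.

The word "embedded" in Theorem B of [3] is meant locally, as that paper indicates. An immersion is a local embedding, and a global embedding need not exist (Remark 2).

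## 2. Previous work and what is new

Kim and Oh [6] treated existence and rigidity in the nondegenerate case by Cartan's prolongation method. The only proof of the full theorem that I know is Chiu's [3]. It obtains congruence by expressing every entry of the Maurer–Cartan form of a Darboux frame through the given invariants. For C(i) and D(i), this means solving the Gauss and Codazzi equations for the normal connection. In D(i) the resulting formula involves the sublaplacian of $|\nu|$, and the proof of D(ii) depends on that formula.

Son [8] studies the maps $f$ under the name *semi-isometric immersions*. He classifies the complete non-vertical ones with $\mathrm{II}=0$ using eigenvalue estimates for the Kohn Laplacian. The corresponding linearity theorem for CR submanifolds of spheres is due to Ebenfelt–Huang–Zaitsev [4] and Ji–Yuan [5], and to Son in dimension three.

**What is new is the proof.** We never solve for a connection. We compare $f$ and $f'$ by a unitary matrix function and check only that it is CR, which suffices by Lemma 1. Theorem A then follows from one application of the Leibniz rule, and D(i) follows at once from $|\nu|=|\nu'|$. Parts C(ii) and D(ii) come from a single linear argument, valid in every codimension.

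The statements above are also slightly stronger than those of [3]. Simple connectivity is used only in B, and C(i) and D(i) assume nothing about $F'$. Section 8 removes the remaining hypotheses from C(i) and D(i).

Several ideas are borrowed. Comparing inner products of derivatives goes back to Calabi [2]. Lemma 2 is a curvature-free form of the Gauss equations of [3, 8], and recovering $|\nu|^2$ from a quadratic equation is Chiu's idea. Spans of derivatives are used to reduce codimension in [4]. The proof of B is the usual argument for Bonnet's theorem. The only result of pseudohermitian geometry used to prove the theorem is the structure equation (8), which defines the Webster connection and torsion.

## 3. The congruence lemma and Theorem A

We use the rules
$$X\langle u,v\rangle=\langle Xu,v\rangle+\langle u,\bar Xv\rangle,\qquad \theta([\bar Z,W])=i\langle W,Z\rangle .$$
By the second, the fields $Z_j$, $\bar Z_j$ and $[\bar Z_1,Z_1]$ span $\mathbb C\otimes TM$. If $u$ is CR, moving the barred field to the right gives
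$$\bar ZXu=[\bar Z,X]u, \tag{3}$$
$$\bar VZWu=W[\bar V,Z]u+Z[\bar V,W]u+[[\bar V,Z],W]u. \tag{4}$$

**Lemma 1.** *Let $\Psi:N\to N'$ be unitary with $\Psi\nu=\nu'$. Define $U:M\to U(n)$ by $U(Wf)=Wf'$ and $U|_N=\Psi$. Then:*

*(a) $(\bar ZU)Xf=0$ for all $Z$ and $X$.*

*(b) If $U$ is CR, then $F$ and $F'$ are congruent.*

*Proof.* The matrix $U$ is unitary by (2). The equation $U(Xf)=Xf'$ holds for $X=W,\bar W,T$, and hence for all $X$. Applying $\bar Z$ to it and using (3), we get
$$(\bar ZU)Xf=[\bar Z,X]f'-U[\bar Z,X]f=0 .$$
This proves (a).

If $U$ is CR, then $Z(U^*)=(\bar ZU)^*=0$. Differentiating $U^*U=I$ therefore gives $ZU=0$. So $U$ is killed by all $Z$, all $\bar Z$ and their brackets, and is constant. Hence $f'=Uf+c$. After a rigid motion we have $f'=f$, and then (1) shows that $t'-t$ is constant. ∎

**Proof of A.** A rigid motion preserves the invariants, since it replaces $f$ by $Uf+c$ with $U$ constant.

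Conversely, given $\Psi$, form $U$ as in Lemma 1. For a section $s$ of $N$, differentiating $\langle s,e_j\rangle=0$ gives
$$\bar Zs=\nabla^\perp_{\bar Z}s-\sum_j\langle s,\mathrm{II}(Z,Z_j)\rangle e_j . \tag{5}$$
The same formula holds for $F'$ and $\Psi s$. Thus $\bar Z(Us)=U(\bar Zs)$, that is, $(\bar ZU)s=0$. By Lemma 1(a), $\bar ZU$ also kills the $e_j$. So $U$ is CR, and Lemma 1(b) applies. ∎

## 4. Codimension one: C(i) and D(i)

Call an expression in $f$ *intrinsic* if it gives the same function when $f$ is replaced by $f'$. Sums, products, conjugates and derivatives of intrinsic expressions are intrinsic. By (2), $\langle Xf,Wf\rangle$ is intrinsic.

**Lemma 2.** *The following are intrinsic:*

*(a) $\langle ZWf,e_j\rangle$ and $\langle\mathrm{II}(Z,W),\nu\rangle$;*

*(b) $|\mathrm{II}(Z,Z)|^2-2|\nu|^2$, when $|Z|=1$;*

*(c) $|\nu|$ and $|\mathrm{II}(Z,Z)|$, when $n=m+1$.*

*Proof.* (a) By (3),
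$$\langle ZWf,Xf\rangle=Z\langle Wf,Xf\rangle-\langle Wf,[\bar Z,X]f\rangle,$$
which is intrinsic. Take $X=Z_j$ and $X=T$.

(b) Put $X=[\bar Z,Z]$, so that $\bar ZZf=Xf$. Write $\sim$ for equality up to intrinsic terms. Then
$$|ZZf|^2\ \sim\ -\langle\bar ZZZf,Zf\rangle\ \sim\ -2\langle ZXf,Zf\rangle\ \sim\ 2|Xf|^2 .$$
The first step applies $\bar Z$ to the intrinsic function $\langle ZZf,Zf\rangle$. The second uses (4). The third applies $Z$ to the intrinsic function $\langle Xf,Zf\rangle$.

The $e_j$-components of $ZZf$ and $Xf$ are intrinsic, and their normal parts are $\mathrm{II}(Z,Z)$ and $\theta(X)\nu=i\nu$. This proves (b).

(c) We may take $|Z|=1$. Put $p=|\mathrm{II}(Z,Z)|^2$ and $q=2|\nu|^2$. Since $N$ is a line bundle, $pq=2|\langle\mathrm{II}(Z,Z),\nu\rangle|^2$. So $pq$ and $p-q$ are intrinsic, and they determine the non-negative numbers $p$ and $q$. ∎

**Proof of D(i).** By Lemma 2(c), $|\nu'|=|\nu|>0$, so $\nu\mapsto\nu'$ defines a unitary map $\Psi:N\to N'$. The vectors $Z_jf$ and $Tf$ span $\mathbb C^n$. Hence $U$ is CR by Lemma 1(a), and Lemma 1(b) applies. ∎

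**Proof of C(i).** By Lemma 2(c), $\nu'=0$ and $|\mathrm{II}'(Z,Z)|=|\mathrm{II}(Z,Z)|$ for all $Z$. Two nonzero complex polynomials with the same modulus differ by a unimodular constant. So at each point $\mathrm{II}'=\Psi\,\mathrm{II}$ for a unique unitary $\Psi:N\to N'$. This map is smooth because $\mathrm{II}$ has no zero.

Form $U$ as in Lemma 1. By Lemma 2(a) and the choice of $\Psi$,
$$U(ZWf)=ZWf'\quad\text{for all }Z,W. \tag{6}$$
Since $\nu=\nu'=0$, every vector field acts on $f$ and $f'$ through its $(1,0)$ part. By (6), $U$ therefore carries each term on the right of (4) for $f$ to the same term for $f'$. So $U(\bar VZWf)=\bar VZWf'$, and applying $\bar V$ to (6) gives $(\bar VU)ZWf=0$.

The vectors $Wf$ and $ZWf$ span $\mathbb C^n$. Together with Lemma 1(a), this shows that $U$ is CR, and Lemma 1(b) applies. ∎

## 5. Vanishing second fundamental form: C(ii) and D(ii)

**Proposition.** *Let $\mathrm{II}\equiv0$, in any codimension. After a rigid motion, $F(M)$ is open in $H_m=\mathbb C^m\times\mathbb R$ or in a sphere $\{z\in\mathbb C^{m+1}:|z|=r\}\times\{0\}$.*

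*Proof.* Put $w=\frac12|f|^2-it$ and $G=(f,w):M\to\mathbb C^{n+1}$. By (1),
$$dw=\langle df,f\rangle-i\theta. \tag{7}$$
So $G$ is CR, and $Z_1G,\dots,Z_mG,TG$ are linearly independent. Let $S$ be the bundle they span. It contains every $XG$.

We claim that $S$ is a constant subspace. Let $|Z|=1$. By (3), $\bar Z$ maps sections of $S$ to sections of $S$. Since $\mathrm{II}=0$, for each $W$ there is a $V$ with $ZWf=Vf$. By (7),
$$ZWw=Z\langle Wf,f\rangle=\langle Vf,f\rangle=Vw,$$
so $ZWG=VG$ lies in $S$. For $X=[\bar Z,Z]$, formula (4) now gives
$$2\,ZXG=\bar Z(ZZG)-[X,Z]G\in S .$$
The vectors $XG$ and $Z_jG$ form a frame of $S$, so $Z$ also preserves the sections of $S$. Taking brackets, so does every vector field. This proves the claim.

Thus $G(M)$ lies in an affine $(m+1)$-plane parallel to $S$. A rigid motion changes $G$ by the affine map
$$(f,w)\mapsto\big(Uf+c,\ w+\langle Uf,c\rangle+\tfrac12|c|^2-it_0\big).$$

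If $(0,1)\in S$, then $f(M)$ lies in an affine $m$-plane, which we move to $\mathbb C^m$.

Otherwise $G(M)$ lies in the graph of an affine function on an affine $(m+1)$-plane of $\mathbb C^n$. Move that plane to $\mathbb C^{m+1}$, so that $w=\langle f,a\rangle+b$ with constants $a\in\mathbb C^{m+1}$ and $b\in\mathbb C$. The motion with $U=I$, $c=-a$, $t_0=\operatorname{Im}b$ makes $w$ a real constant. Then $t=0$ and $|f|$ is constant.

In both cases $F$ immerses $M$ in a manifold of the same dimension, so its image is open. ∎

The field $\partial_t$ is invariant under rigid motions. It is everywhere tangent to $H_m$ and nowhere tangent to the sphere. So the first case is the vertical one and the second is the completely non-vertical one. This proves C(ii) and D(ii), apart from the assertion about torsion, which we prove next.

## 6. Torsion and Theorem E

Let $\theta^j,\bar\theta^j,\theta$ be the coframe dual to $Z_j,\bar Z_j,T$, and sum over repeated indices. By Webster [9], there are a unique skew-Hermitian matrix of 1-forms $\omega_j{}^k$ and unique forms $\tau^k\in\operatorname{span}\{\bar\theta^l\}$ with
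$$d\theta^k=\theta^j\wedge\omega_j{}^k+\theta\wedge\tau^k. \tag{8}$$
These are the connection and torsion forms. The Ricci tensor is given by $\operatorname{Ric}(Z,\bar Z)=d\omega_j{}^j(Z,\bar Z)$.

We have $df=e_j\theta^j+\nu\theta$. Hence, by (3) and (5),
$$\tau^k(\bar Z)=d\theta^k(T,\bar Z)=\theta^k([\bar Z,T])=\langle\bar Z\nu,e_k\rangle=-\langle\nu,\mathrm{II}(Z,Z_k)\rangle .$$
When $\nu$ spans $N$, this shows that $\tau=0$ if and only if $\mathrm{II}=0$. The proof of D is complete.

**Proof of E.** The tangential connection has the skew-Hermitian matrix $\langle de_j,e_k\rangle$. Differentiating $df=e_j\theta^j$ gives $d\theta^k=\theta^j\wedge\langle de_j,e_k\rangle$. By uniqueness in (8), $\tau^k=0$ and $\omega_j{}^k=\langle de_j,e_k\rangle$. Therefore
$$\operatorname{Ric}(Z,\bar Z)=\sum_j\big(|\bar Ze_j|^2-|Ze_j|^2\big)=-\sum_j|\mathrm{II}(Z,Z_j)|^2\le0 .$$
Here the tangential parts cancel because $\langle\bar Ze_j,e_k\rangle=-\langle e_j,Ze_k\rangle$, and $\bar Ze_j=[\bar Z,Z_j]f$ has no normal part because $\nu=0$. ∎

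## 7. Existence: Theorem B

The data are a Hermitian bundle $N$ of rank $n-m$, a metric connection $\nabla^\perp$ on it, an $N$-valued bilinear form $\mathrm{II}$ on $T^{1,0}M$, and a section $\nu$ of $N$. Take a local orthonormal frame $Z_a$ of $N$, where $m<a\le n$. As in [3, §6], set
$$\begin{gathered}
\theta^a=\langle\nu,Z_a\rangle\theta,\qquad
\theta_j{}^k=\omega_j{}^k+i\delta_{jk}|\nu|^2\theta,\qquad
\theta_a{}^b=\langle\nabla^\perp Z_a,Z_b\rangle,\\
\theta_j{}^a=-\overline{\theta_a{}^j}=\big\langle\mathrm{II}(Z_j,Z_k)\theta^k+i\nu\,\bar\theta^j+(\nabla^\perp_{Z_j}\nu)\theta,\ Z_a\big\rangle .
\end{gathered} \tag{9}$$
With Greek indices running from $1$ to $n$, the *integrability conditions* are
$$d\theta^\beta=\theta^\gamma\wedge\theta_\gamma{}^\beta,\qquad
d\theta=i\,\theta^\gamma\wedge\bar\theta^\gamma,\qquad
d\theta_\alpha{}^\beta=\theta_\alpha{}^\gamma\wedge\theta_\gamma{}^\beta. \tag{10}$$

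**Proof of B.** On $K=T^{1,0}M\oplus N$, define a metric connection by $DZ_\gamma=\theta_\gamma{}^\beta Z_\beta$. It is globally defined, because (9) adds a tensor to the direct sum of the Webster connection and $\nabla^\perp$. Let $\sigma=\theta^\beta Z_\beta$, that is, $\sigma(X)=X^{1,0}+\theta(X)\nu$. Since $M$ is simply connected, we can integrate three times.

1. The third condition says that $D$ is flat. A parallel unitary frame identifies $(K,D)$ with $(M\times\mathbb C^n,d)$.
2. The first condition then says that $d\sigma=0$. So $\sigma=df$ for some $f:M\to\mathbb C^n$, and $\bar Zf=\sigma(\bar Z)=0$.
3. The second condition now reads $d\theta=i\sum df_\alpha\wedge d\bar f_\alpha$. So $\theta-\operatorname{Im}\langle df,f\rangle=dt$ for some real function $t$.

Thus $F=(f,t)$ satisfies (1). It is an immersion, since a real vector $X$ with $dF(X)=0$ has $\theta(X)=0$ and $X^{1,0}=0$.

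Under our identification, $Z_jf=Z_j$ and $Tf=\nu$. So $F$ has normal bundle $N$ and fundamental field $\nu$. By (9), $(ds)^\perp=\nabla^\perp s$ for sections $s$ of $N$, and $(Z_kZ_jf)^\perp=\theta_j{}^a(Z_k)Z_a=\mathrm{II}(Z_j,Z_k)$. ∎

**Remark 1 (necessity of (10)).** Given $F$, identify $K$ with $M\times\mathbb C^n$ by $Z_j\mapsto e_j$, so that $\sigma=df$. By (3) and (8),
$$\bar Ze_j=[\bar Z,Z_j]f=\omega_j{}^k(\bar Z)e_k+i\langle Z_j,Z\rangle\nu .$$
Hence $\langle Z_j\nu,e_k\rangle=-\langle\nu,\bar Z_je_k\rangle=i\delta_{jk}|\nu|^2$, and
$$Te_j=[T,Z_j]f+Z_j\nu=\omega_j{}^k(T)e_k+i|\nu|^2e_j+\nabla^\perp_{Z_j}\nu .$$
These formulas agree with (9). The remaining components of $d$ and $D$ agree by the definitions of $\mathrm{II}$ and $\nabla^\perp$, and because both connections are metric. So $D=d$, and (10) holds.

**Remark 2 (global embeddings need not exist).** The manifold $\{z_1^2+z_2^2+z_3^2=1,\ |z|=2,\ t=0\}$ is a pseudohermitian submanifold of $H_3$, diffeomorphic to $\mathbb{RP}^3$. Its double cover is simply connected and satisfies (10). This cover is Rossi's sphere, which has no CR embedding in any complex Euclidean space [7, 1]. Since $H_n$ is a hypersurface of $\mathbb C^{n+1}$, it has none in any $H_n$.

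## 8. Rigidity in codimension one without hypotheses

This section is not needed for the theorem. It uses one more standard fact: a CR function on a connected strictly pseudoconvex hypersurface of $\mathbb C^{m+1}$ that vanishes on a nonempty open set vanishes identically. This follows from Lewy's one-sided extension theorem and boundary uniqueness for holomorphic functions; see [10].

**Corollary.** *Any two pseudohermitian immersions $F,F':M^{2m+1}\to H_{m+1}$ are congruent.*

*Proof.* If $\nu$ and $\mathrm{II}$ vanish identically, so do $\nu'$ and $\mathrm{II}'$, by Lemma 2(c). By C(ii) we may assume that both images lie in $H_m$. Theorem A with $n=m$ then gives the congruence.

Otherwise C(i) or D(i) applies on some connected open set. After a rigid motion, the CR maps $G,G'$ defined as in §5 agree on that set. Near any point $x$, composing $G$ with a linear projection onto $S_x\cong\mathbb C^{m+1}$ realizes $M$ as a strictly pseudoconvex hypersurface. Unique continuation and connectedness give $G=G'$ on $M$, and so $F=F'$. ∎
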